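\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\lb}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GmK}{\mathbb{G}_{m,K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\too}{\longrightarrow}
\newcommand{\step}[1]{\par\smallskip\noindent\fbox{#1}\ }
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Models of $\mu_{p^2,K}$ by descent of a character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tossici classified the finite flat models of $\mu_{p^2}$ over an arbitrary
discrete valuation ring of residue characteristic $p$, and showed that each
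of them is the kernel of an isogeny extending the Kummer isogeny. We give a
short proof of this theorem in the same generality. The equations of a model
are found by descending one character, modulo a power of the uniformizer, to
the quotient of order $p$. The proof uses no extension groups, Witt vectors
or Breuil-Kisin modules, and it treats all primes and both characteristics
at once.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\textsc{Notation and Conventions.}
Throughout, $R$ is a discrete valuation ring with uniformizer $\pi$,
valuation $v$, fraction field $K$ and residue field $k$ of characteristic
$p>0$. We allow $p=0$ in $R$; then $v(p)=\infty$, and a fraction such as
$p/\mu^{p-1}$ is zero. A \emph{model} of a finite $K$-group scheme is a finite
flat $R$-group scheme whose generic fiber is isomorphic to it. We write
$R[G]$ for the ring of functions of $G$. A \emph{character} of $G$ is a
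homomorphism to $\Gm$, regarded as an invertible function on $G$.

\bigskip

The Kummer sequence of degree $p^2$ has the two-dimensional form
\begin{equation}\label{eq:kummer}
1\too\mu_{p^2,K}\too\GmK^2\stackrel{\theta}{\too}\GmK^2\too1,
\qquad \theta(X_1,X_2)=(X_1^p,\,X_2^pX_1^{-1}).
\end{equation}
When $K$ contains a primitive $p^2$-th root of unity, Green-Matignon
(\cite{GM}) and Sekiguchi-Suwa (\cite{SS}) extended $\theta$ to an explicit
isogeny of smooth $R$-group schemes with kernel $\Z/p^2\Z$. Tossici
(\cite{To}) proved that, over any $R$, every model of $\mu_{p^2,K}$ is the
kernel of such an isogeny, and he listed all the models. The purpose of this
paper is to give a simpler proof of his result.

To state it, put $E(X)=\sum_{i=0}^{p-1}X^i/i!$. Given integers $m,n$ we write
$\mu=\pi^m$ and $\lb=\pi^n$. A triple $(m,n,a)$ is called \emph{admissible} if
$m\ge n\ge0$, $(p-1)m\le v(p)$, and $a\in R/\lb R$ satisfies
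\[
a^p\equiv0 \pmod\lb,\qquad
pa-\mu\equiv\frac{p}{\mu^{p-1}}\,a^p \pmod{\lb^p}.
\]
If $R$ has characteristic $p$, the last congruence just says $m\ge pn$.

\begin{thmintro}[Tossici; see \ref{prop:isogeny} and \ref{thm:main}]
Let $(m,n,a)$ be admissible and let $F\in R[T]$ be any lifting of $E(aT)$. Then
\[
\cE^{(\mu,\lb;F,1)}=\Spec R[T_1,T_2]\Big/
\Big(\frac{(1+\mu T_1)^p-1}{\mu^p},\
\frac{(F(T_1)+\lb T_2)^p(1+\mu T_1)^{-1}-1}{\lb^p}\Big)
\]
is a model of $\mu_{p^2,K}$, and it is the kernel of an isogeny of smooth
affine $R$-group schemes whose generic fiber is $\theta$. Every model of
$\mu_{p^2,K}$ is isomorphic to $\cE^{(\mu,\lb;F,1)}$ for exactly one
admissible triple.
\end{thmintro}

Two kinds of argument have been used for this problem. The first computes a
group of extensions and then finds the models inside it. In the language of
Hopf orders, and under additional hypotheses on $K$, it goes back to Greither
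(\cite{Gr}), Byott (\cite{By}) and Underwood (\cite{Un}); see \cite{EU} for
its use with $\mu_p\times\mu_p$ in characteristic $p$. The proof in \cite{To},
the only one we know that covers every $R$, is of this kind. It describes
$\mathrm{Ext}^1$ between two models of $\mu_{p,K}$ by flat cohomology,
translates the answer into Witt vectors by Sekiguchi-Suwa theory, and solves
the resulting equations case by case. The second kind applies the
Breuil-Kisin classification. It is found in Caruso's appendix to \cite{To},
in Koch (\cite{Ko}) and in M\'ezard-Romagny-Tossici (\cite{MRT}). There the
computation is short, but it rests on a deep equivalence of categories and
needs $R$ complete of unequal characteristic with perfect residue field. It
gives neither the equations nor the isogeny.

Our argument starts from the model $G$ itself. Let $x$ generate its character
group and let $H$ be its flat subgroup of order $p$. Then $H$ has a coordinate
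$(x-1)/\lb$, and $G/H$ has a coordinate $t=(x^p-1)/\mu$. \emph{Modulo $\lb$
the character $x$ is trivial on $H$, so it is a character of $G/H$.} It
follows that
\[
x\equiv E(at)\pmod\lb
\]
for some $a$. This congruence defines $a$ as an invariant of $G$, and it
supplies the second coordinate $(x-E(at))/\lb$ on $G$. Its $p$-th power is the
condition on $a$. The only computation needed is one polynomial congruence
(\ref{lem:power}), which also produces the isogeny.

Several ingredients are borrowed. The smooth groups of \S\ref{ss:isogeny} are
those of Sekiguchi and Suwa, and generators of the above shape go back to
Greither. The idea that extensions are governed by characters modulo $\lb$ is
present in their work and is central in \cite{To}. There one passes from the
character to the extension by a connecting homomorphism, whose image must
then be determined. Truncated exponentials and logarithms were used for
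$\Z/p^2\Z$ in \cite{GM} and \cite[\S5]{SS}. What we add is the direct passage
from the model to the character, and the uniform computation in
\ref{lem:power}. We do not reprove the descriptions of the full extension
groups and of the special fibers which \cite{To} also contains; the theorem
does not need them.

In \S\ref{sec:p} we list the general facts that we use and treat the models of
$\mu_{p,K}$. In \S\ref{sec:prel} we prove two lemmas on $E$. In
\S\ref{sec:p2} we construct the isogenies and prove the classification.

\section{Models of $\mu_{p,K}$}\label{sec:p}

\subsection{Some facts on finite group schemes}
The following standard facts are the only results on group schemes that we
quote. Let $G$ be a finite flat commutative group scheme over $R$, or, in (B)
and (C), over $R$ or a field.
\begin{itemize}
\item[(A)] Every character of $G_K$ extends uniquely to $G$, because the
Cartier dual $G^\vee$ is finite and so $G^\vee(K)=G^\vee(R)$. The schematic
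closure of a closed subgroup of $G_K$ is the unique flat closed subgroup of
$G$ with that generic fiber (\cite[\S2.1]{Ra}).
\item[(B)] If $H\subseteq G$ is a flat closed subgroup, there is a faithfully
flat homomorphism $G\to G/H$ with kernel $H$, where $G/H$ is finite flat of
order $|G|/|H|$. After any base change, a homomorphism from $G$ that is
trivial on $H$ factors uniquely through $G/H$ (\cite[\S3]{Ta}).
\item[(C)] A homomorphism with trivial kernel from $G$ to an affine group
scheme is a closed immersion, being a finite monomorphism
(\cite[18.12.6]{EGA}).
\end{itemize}
Identities between functions on a flat $R$-scheme can be checked on the
generic fiber. Thus a model $G$ of $\mu_{N,K}$ is commutative and killed by
$N$. By (A) its character group is cyclic of order $N$, and for any generator
$x$ we have $x\in R[G]\subset K[x]/(x^N-1)$.

\subsection{Classification in order $p$}
For $\lb\in R\setminus\{0\}$ let $\cG^{(\lb)}=\Spec R[T,(1+\lb T)^{-1}]$, with
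the group law $U+V+\lb UV$. Let $b_i$ be the integer $\binom pi/p$, for
$0<i<p$, and put
\begin{equation}\label{eq:P}
L_\lb(T)=\sum_{i=1}^{p-1}b_i\lb^{i-1}T^i,\qquad
P_\lb(T)=\frac{(1+\lb T)^p-1}{\lb^p}=T^p+\frac{p}{\lb^{p-1}}L_\lb(T).
\end{equation}
Since $b_1=1$, the polynomial $P_\lb$ lies in $R[T]$ exactly when
$\lb^{p-1}\mid p$. In that case $G_{\lb,1}=\Spec R[T]/(P_\lb)$ is a subgroup of
$\cG^{(\lb)}$ and a model of $\mu_{p,K}$.

The next result is classical (\cite{TO}, \cite[\S2]{WW}). The proof below is
the usual argument by N\'eron blow-ups, carried out in a single step.

\begin{prop}\label{prop:p}
Let $G$ be a model of $\mu_{p,K}$ and let $x$ generate its character group.
There is a unique power $\lb=\pi^n$, $n\ge0$, such that $t=(x-1)/\lb$ generates
the $R$-algebra $R[G]$, and it does not depend on $x$. Moreover
$\lb^{p-1}\mid p$, and $t$ defines an isomorphism $G\simeq G_{\lb,1}$.
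\end{prop}

\begin{proof}
A generator of $R[G]$ is nonzero modulo $\pi$. So the only possible $n$ is the
largest integer with $x\equiv1\pmod{\pi^nR[G]}$. It does not depend on $x$,
since any two generators of the character group are powers of each other.

For this $n$, the function $t$ defines a homomorphism $G\to\cG^{(\lb)}$ that is
nontrivial on $G_k$. By (B), its kernel on $G_k$ has order dividing $p$, so it
is trivial. By (C), the algebra $k[G_k]$ is generated by $t$ and
$(1+\lb t)^{-1}=(1+\lb t)^{p-1}$, hence by $t$. Nakayama's lemma shows that
$1,t,\dots,t^{p-1}$ is a basis of $R[G]$. The relation $P_\lb(t)=0$ expresses
$t^p$ in this basis. Therefore $P_\lb\in R[T]$ and $R[G]=R[T]/(P_\lb)$.
\end{proof}

\section{Preliminaries on the truncated exponential}\label{sec:prel}

\subsection{Three congruences}
The polynomial $E$ satisfies the following congruences in $\Z_{(p)}[X,Y]$:
\begin{align}
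E(X)E(Y)&\equiv E(X+Y) &&\bmod (X,Y)^p, \label{eq:add}\\
E(X)^p&\equiv E(pX+X^p) &&\bmod pX^p, \label{eq:pow}\\
1+X&\equiv E(L_1(X)) &&\bmod (pX,X^p). \label{eq:log}
\end{align}
The first is the functional equation of $\exp$, truncated. In the second, both
sides are congruent to $E(X^p)$ modulo $p$ and to $E(pX)$ modulo $X^p$, and
$(p)\cap(X^p)=(pX^p)$. For the third, note that
$b_i\equiv(-1)^{i-1}/i\pmod p$. So $L_1(X)$ is congruent modulo $pX$ to the
truncated logarithm $\ell(X)=\sum_{i=1}^{p-1}(-1)^{i-1}X^i/i$, and
$E(\ell(X))\equiv1+X\pmod{X^p}$.

\subsection{Characters of $G_{\mu,1}$ modulo $\lb$ and their $p$-th powers}
In this subsection $\mu,\lb\in R\setminus\{0\}$ satisfy $\lb\mid\mu$ and
$\mu^{p-1}\mid p$. Then $\lb\mid p$ and $\lb^p\mid p\lb$. So the binomial formula
gives, in any $R$-algebra,
\begin{equation}\label{eq:lift}
f\equiv g\pmod\lb\quad\Longrightarrow\quad f^p\equiv g^p\pmod{\lb^p}.
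\end{equation}

The first lemma is known. It is a special case of the description in
\cite[\S3.2]{To}, from which we take the remark on degrees.

\begin{lem}\label{lem:char}
Every character of $G_{\mu,1}$ over $R/\lb R$ equals $E(aT)$ for a unique
$a\in R/\lb R$, and $a^p=0$.
\end{lem}

\begin{proof}
The character is represented by a unique polynomial $u$ of degree less than
$p$, which gives the uniqueness. Modulo $\lb$ the group law is $U+V$. So
$u(0)=1$ and $u(U+V)=u(U)u(V)$ modulo $(P_\mu(U),P_\mu(V))$. Both sides have
degree less than $p$ in each variable, so they are equal as polynomials.
Differentiating at $V=0$ we get $u'=au$, where $a=u'(0)$. The coefficients of
degree less than $p-1$ in this equation give $u=E(aT)$. The coefficient of
degree $p-1$ gives $a^p=0$.
\end{proof}

\begin{lem}\label{lem:power}
Let $a\in R$ satisfy $\lb\mid a^p$, and put $d=pa-\mu-\dfrac{p}{\mu^{p-1}}a^p$.
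\begin{itemize}
\item[(i)] In $R[T]$ we have
\[
E(aT)^p\equiv(1+\mu T)\,E\big(a^pP_\mu(T)\big)\,E\big(dL_\mu(T)\big)
\pmod{\lb^p}.
\]
\item[(ii)] If $E(aT)^p\equiv1+\mu T$ modulo $(\lb^p,P_\mu(T))$, then
$\lb^p\mid d$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We work modulo $\lb^p$, where $pa^p$, $p\mu$ and $\mu^p$ vanish. By
\eqref{eq:pow} and \eqref{eq:log},
\[
E(aT)^p\equiv E(paT+a^pT^p),\qquad 1+\mu T\equiv E(\mu L_\mu(T)).
\]
Since $L_\mu(T)\equiv T$ modulo $\mu$, we have $paT\equiv paL_\mu(T)$.
Substituting for $T^p$ from \eqref{eq:P}, we obtain
\[
paT+a^pT^p\equiv\mu L_\mu(T)+a^pP_\mu(T)+dL_\mu(T).
\]
The three terms on the right are multiples of $\lb$. By \eqref{eq:add}, $E$
turns their sum into a product.

(ii) In the ring $R[T]/(\lb^p,P_\mu)$ the element $1+\mu T$ is invertible and
$z=dL_\mu(T)$ is nilpotent. By (i) the hypothesis says that $E(z)=1$. As
$E(z)-1$ is $z$ times a unit, $z=0$. The ring is free over $R/\lb^pR$ on
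$1,T,\dots,T^{p-1}$, and the coefficient of $T$ in $z$ is $d$.
\end{proof}

\section{Models of $\mu_{p^2,K}$}\label{sec:p2}

\begin{defn}\label{def:adm}
Let $m\ge n\ge0$ be integers with $(p-1)m\le v(p)$, put $\mu=\pi^m$ and
$\lb=\pi^n$, and let $a\in R/\lb R$. The triple $(m,n,a)$ is \emph{admissible}
if a lifting of $a$ to $R$, again denoted by $a$, satisfies
\[
\lb\mid a^p\qquad\text{and}\qquad
\lb^p\ \Big|\ pa-\mu-\frac{p}{\mu^{p-1}}a^p .
\]
\end{defn}

By \eqref{eq:lift} and $\lb^p\mid p\lb$, the choice of lifting does not matter.
In the notation of \cite{To} the two conditions read
$(a,1)\in\Phi_{\pi^m,\pi^n}$.

\subsection{Explicit description of the isogenies}\label{ss:isogeny}
Let $\mu,\lb\in R\setminus\{0\}$ and $a\in R$, and assume for the moment only
that $\lb\mid\mu$ and $\lb\mid a^p$. For $F\in R[T]$ with
$F\equiv E(aT)\pmod\lb$, put
\[
X_1=1+\mu T_1,\qquad X_2=F(T_1)+\lb T_2,\qquad
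\cE^{(\mu,\lb;F)}=\Spec R[T_1,T_2,X_1^{-1},X_2^{-1}].
\]
This scheme is open in the affine plane, hence smooth, and $(X_1,X_2)$
identifies its generic fiber with $\GmK^2$.

The group law of $\GmK^2$ extends to it. Indeed, for a flat $R$-algebra $C$,
the map $(X_1,X_2)$ identifies $\cE^{(\mu,\lb;F)}(C)$ with the set of pairs of
units $(1+\mu t,x)$ such that $t\in C$ and $x\equiv E(at)\pmod{\lb C}$. The map
$1+\mu t\mapsto E(at)\bmod\lb$ is multiplicative, by \eqref{eq:add} and our two
assumptions. So this set is a subgroup of $(C^\times)^2$, and we conclude by
Yoneda's lemma in the category of flat affine $R$-schemes.

The assumptions also hold for $(\mu^p,\lb^p,a^p)$. Thus, with
$F^\sharp(T)=E(a^pT)$, we have a second smooth group scheme
$\cE^{(\mu^p,\lb^p;F^\sharp)}$.

\begin{prop}\label{prop:isogeny}
Let $(m,n,a)$ be admissible and let $F\in R[T]$ lift $E(aT)$. Then $\theta$
extends to a finite faithfully flat homomorphism $\psi$ of degree $p^2$, and
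there is an exact sequence
\[
0\too\cE^{(\mu,\lb;F,1)}\too\cE^{(\mu,\lb;F)}\stackrel{\psi}{\too}
\cE^{(\mu^p,\lb^p;F^\sharp)}\too0
\]
with generic fiber \eqref{eq:kummer}, whose kernel is the scheme written in
the introduction. In particular $\cE^{(\mu,\lb;F,1)}$ is a model of
$\mu_{p^2,K}$.
\end{prop}

\begin{proof}
By \eqref{eq:lift} and \ref{lem:power}(i), in which now $\lb^p\mid d$, we have
\[
X_2^p\equiv E(aT_1)^p\equiv X_1F^\sharp(P_\mu(T_1))\pmod{\lb^p}.
\]
Hence $N=\big(X_2^p-X_1F^\sharp(P_\mu(T_1))\big)/\lb^p$ belongs to
$R[T_1,T_2]$. It is monic of degree $p$ in $T_2$. Let $S_1,S_2$ be the
coordinates of the target and let $D$ be its ring of functions. The map
$\theta$ is given by
\begin{equation}\label{eq:theta}
X_1^p=1+\mu^pS_1,\qquad X_2^p=X_1\big(F^\sharp(S_1)+\lb^pS_2\big),
\end{equation}
that is, by $S_1=P_\mu(T_1)$ and $S_2=N/X_1$. These formulas define a morphism
$\psi$ over $R$. It is a homomorphism because $\theta$ is one.

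As a $D$-algebra, the ring of functions of the source is
\[
D[T_1,T_2]\big/\big(P_\mu(T_1)-S_1,\ N-X_1S_2\big).
\]
There is no need to invert $X_1$ and $X_2$ here, since the two relations imply
\eqref{eq:theta}, which makes them units. The first relation is monic of
degree $p$ in $T_1$ and does not involve $T_2$. The second is monic of degree
$p$ in $T_2$. So this algebra is free of rank $p^2$ over $D$.

The unit section of the target is $S_1=S_2=0$. Therefore
\begin{equation}\label{eq:ker}
\ker\psi=\Spec R[T_1,T_2]/(P_\mu(T_1),N).
\end{equation}
In the flat $R$-algebra $R[T_1,T_2]/(P_\mu(T_1))$ the element $X_1$ is a unit
and $N/X_1=(X_2^pX_1^{-1}-1)/\lb^p$. This gives the equations of the
introduction, the second being read modulo the first.
\end{proof}

\subsection{Classification in order $p^2$}

\begin{thm}\label{thm:main}
Let $G$ be a model of $\mu_{p^2,K}$. There is a unique admissible triple
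$(m,n,a)$ such that $G\simeq\cE^{(\pi^m,\pi^n;F,1)}$ for some lifting $F$ of
$E(aT)$, and then this holds for every lifting. In particular $m\ge n$ and
$(p-1)m\le v(p)$, and $m\ge pn$ if $R$ has characteristic $p$.
\end{thm}

\begin{proof}
Put $A=R[G]$ and let $x\in A$ generate the character group. Let $H$ be the
schematic closure of the $p$-torsion subgroup of $G_K$, and put $Q=G/H$ and
$B=R[Q]\subseteq A$. Since $A$ is faithfully flat over $B$,
\begin{equation}\label{eq:sat}
B\cap cA=cB\qquad\text{for all }c\in R.
\end{equation}
Both $H$ and $Q$ are models of $\mu_{p,K}$, with character groups generated by
$x|_H$ and by $x^p$ respectively. By \ref{prop:p} there are $\lb=\pi^n$ and
$\mu=\pi^m$, depending only on $G$, such that $\mu^{p-1}\mid p$ and
\[
R[H]=R\Big[\frac{x|_H-1}{\lb}\Big],\qquad
B=R[t]\simeq R[T]/(P_\mu),\quad\text{where } t=\frac{x^p-1}{\mu}.
\]

\step{Descent of $x$.}
Over $R/\lb R$ the character $x$ is trivial on $H$. By (B) it comes from a
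character of $Q$ over $R/\lb R$. As $Q$ is killed by $p$, it follows that
$\mu t=x^p-1$ lies in $\lb A$, hence in $\lb B$ by \eqref{eq:sat}. Since $t$ is
part of a basis of $B$, we get $\lb\mid\mu$. Now \ref{lem:char} applies to the
descended character: there is a unique $a\in R/\lb R$ such that
\begin{equation}\label{eq:key}
x\equiv E(at)\pmod{\lb A},
\end{equation}
and $a^p=0$. Lift $a$ to $R$ and raise \eqref{eq:key} to the $p$-th power. By
\eqref{eq:lift} and \eqref{eq:sat},
\[
1+\mu t\equiv E(at)^p\pmod{\lb^pB}.
\]
So $(m,n,a)$ is admissible by \ref{lem:power}(ii). If $p=0$ in $R$, this gives
$\lb^p\mid\mu$, that is $m\ge pn$.

\step{The isomorphism.}
Let $F$ be any lifting of $E(aT)$. By \eqref{eq:key}, the element
$s=(x-F(t))/\lb$ belongs to $A$. The pair $(t,s)$ defines a morphism
$f:G\to\cE^{(\mu,\lb;F)}$ under which $(X_1,X_2)$ pulls back to $(x^p,x)$.
Looking at the generic fiber, we see that $f$ is a homomorphism and that
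$\psi\circ f$ is trivial.

The kernel of $f$ is contained in the subscheme $t=0$, which is
$\ker(G\to Q)=H$. On $H$ the function $s$ differs from $(x|_H-1)/\lb$ by the
constant $(1-F(0))/\lb\in R$. So it generates $R[H]$, and $f|_H$ is a closed
immersion. Hence $f$ has trivial kernel, and by (C) it is a closed immersion of
$G$ into $\cE^{(\mu,\lb;F,1)}$. Both are finite flat of order $p^2$, so it is
an isomorphism.

\step{Uniqueness.}
We first check that $a$, like $m$ and $n$, does not depend on $x$. Another
generator is $x^r$, with $r>0$ prime to $p$. It replaces $t$ by
$t'=((1+\mu t)^r-1)/\mu$, which is congruent to $rt$ modulo $\lb$. By
\eqref{eq:add} and $a^p\equiv0$,
\[
x^r\equiv E(at)^r\equiv E(art)\equiv E(at')\pmod{\lb A}.
\]
So the triple constructed above is an invariant of the isomorphism class of
$G$.

It remains to see that, for any admissible $(m,n,a)$ and any $F$, the
invariant of $G=\cE^{(\pi^m,\pi^n;F,1)}$ is $(m,n,a)$ itself. Take $x=X_2$, so
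that $x^p=1+\pi^mT_1$. By \eqref{eq:ker}, the homomorphism
$T_1:G\to G_{\pi^m,1}$ is finite and faithfully flat. Its kernel is therefore
flat, and has generic fiber $x^p=1$, so it is $H$. Thus $Q=G_{\pi^m,1}$, and $B$
is generated by $T_1=(x^p-1)/\pi^m$. The algebra $R[H]$ is generated by
$T_2|_H=(x|_H-F(0))/\pi^n$, hence by $(x|_H-1)/\pi^n$. By the uniqueness in
\ref{prop:p}, the first two invariants are $m$ and $n$, and $t=T_1$. Finally
$x=F(t)+\pi^nT_2\equiv E(at)\pmod{\pi^n}$, so the third invariant is $a$.
\end{proof}

\begin{ex}
The congruence \eqref{eq:key} also computes the parameter of a given model.
Suppose that $R$ contains a primitive $p^2$-th root of unity $\zeta$, and let
$G=\Z/p^2\Z$ with $x(1)=\zeta$. The argument above is unchanged if $\mu$ and
$\lb$ are multiplied by units, so we may take $\mu=\lb=\zeta^p-1$. Then
$t(1)=1$, and evaluating \eqref{eq:key} at $1$ gives
$\zeta\equiv E(a)\pmod\lb$. Since $\ell(E(X)-1)\equiv X\pmod{X^p}$ and
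$a^p\equiv0$, we find
\[
a\equiv\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}(\zeta-1)^i\pmod\lb .
\]
This is the parameter of the Kummer-Artin-Schreier-Witt sequence of degree
$p^2$ in \cite{GM} and \cite[\S5]{SS}.
\end{ex}

\begin{thebibliography}{MRT}

\bibitem[By]{By} N. P. Byott, \emph{Cleft extensions of Hopf algebras, II},
Proc. London Math. Soc. (3) \textbf{67} (1993), 277--304.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[EU]{EU} G. G. Elder and R. G. Underwood, \emph{Finite group scheme
extensions, and Hopf orders in $KC_p^2$ over a characteristic $p$ discrete
valuation ring}, New York J. Math. \textbf{23} (2017), 11--39.

\bibitem[GM]{GM} B. Green and M. Matignon, \emph{Liftings of Galois covers of
smooth curves}, Compositio Math. \textbf{113} (1998), 237--272.

\bibitem[Gr]{Gr} C. Greither, \emph{Extensions of finite group schemes, and
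Hopf Galois theory over a complete discrete valuation ring}, Math. Z.
\textbf{210} (1992), 37--67.

\bibitem[Ko]{Ko} A. Koch, \emph{Breuil-Kisin modules and Hopf orders in cyclic
group rings}, arXiv:1001.1929.

\bibitem[MRT]{MRT} A. M\'ezard, M. Romagny and D. Tossici, \emph{Models of
group schemes of roots of unity}, Ann. Inst. Fourier \textbf{63} (2013);
arXiv:1104.2232.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sch\'emas en groupes de type
$(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[SS]{SS} T. Sekiguchi and N. Suwa, \emph{A note on extensions of
algebraic and formal groups, IV. Kummer-Artin-Schreier-Witt theory of degree
$p^2$}, Tohoku Math. J. \textbf{53} (2001), 203--240.

\bibitem[Ta]{Ta} J. Tate, \emph{Finite flat group schemes}, in: Modular forms
and Fermat's last theorem, Springer, 1997, 121--154.

\bibitem[TO]{TO} J. Tate and F. Oort, \emph{Group schemes of prime order},
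Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 1--21.

\bibitem[To]{To} D. Tossici, \emph{Models of $\mu_{p^2,K}$ over a discrete
valuation ring}, with an appendix by X. Caruso, J. Algebra \textbf{323}
(2010), 1908--1957; arXiv:1001.1416.

\bibitem[WW]{WW} W. C. Waterhouse and B. Weisfeiler, \emph{One-dimensional
affine group schemes}, J. Algebra \textbf{66} (1980), 550--568.

\end{thebibliography}

\end{document}
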